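\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\et}{\mathbf{e}_\theta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Small steady plasmoids]{Small steady plasmoids for the 3D relativistic Vlasov--Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns localized steady states of the relativistic Vlasov--Maxwell system in $\R^3$ near a homogeneous isotropic equilibrium such as the Maxwellian. We construct smooth current rings, confined by their own magnetic field, whose distribution functions converge to the equilibrium in $W^{k,p}$ for every $k$ and every $p>3/2$. Thus smoothness and small amplitude alone do not imply nonlinear Landau damping. A Liouville theorem without symmetry shows that the exponent $3/2$ is sharp. For decreasing equilibria, the rings can be chosen to have no growing axisymmetric modes.
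\end{abstract}

\maketitle

\section{Introduction and Main results}

A collisionless gas of charged particles moving through a fixed neutralizing background is described by the relativistic Vlasov--Maxwell system
\begin{equation}\label{VM}
\begin{cases}
\partial_t f+\hat v\cdot\nabla_x f+(E+\hat v\times B)\cdot\nabla_v f=0,\\
\partial_tE-\curl B=-\int \hat v f\,dv,\qquad \dv E=\int f\,dv-n_0,\\
\partial_tB+\curl E=0,\qquad \dv B=0.
\end{cases}
\end{equation}
Here $f(t,x,v)\ge0$ is the density of particles with position $x\in\R^3$ and momentum $v\in\R^3$, $\jb{v}=(1+|v|^2)^{1/2}$, $\hat v=v/\jb v$, and $(E,B)$ is the electromagnetic field. There are no walls and no external fields.

The simplest solutions are the homogeneous isotropic equilibria
\[
f=\mu(\jb v),\qquad E=B=0,\qquad n_0=\int\mu(\jb v)\,dv .
\]
We often write $\mu$ for $\mu(\jb v)$. Throughout the paper $m>3$ is fixed, and we assume
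\begin{itemize}
\item[(H1)] $\mu\in C^\infty([1/2,\infty))$, $\mu\ge0$, $\mu(1)>0$, and $|\mu^{(k)}(s)|\le C_ks^{-m}$ for all $k\ge0$.
\end{itemize}
This covers the Maxwell--J\"uttner distribution, the Gaussian and integrable power laws.

Landau damping is the decay of the fields generated by a small disturbance of such an equilibrium. The most basic obstruction to it is the presence of other steady states arbitrarily close to $\mu$. We are interested in whether spatially localized ones exist. By a \emph{steady state} we mean a time-independent $C^1$ solution of \eqref{VM} with $f\ge0$ and $E,B\in L^2\cap L^\infty(\R^3)$, the Maxwell equations being understood in distributions. It is \emph{trivial} if it equals $(\mu,0,0)$.

The classical way to look for steady states uses axial symmetry. Let $(r,\theta,z)$ be cylindrical coordinates, and identify axisymmetric functions with functions on the half-plane $\Pi=\{(r,z)\mid r>0\}$. Suppose that
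\[
E=-\nabla\phi(r,z),\qquad B=\curl\Big(\frac{\psi(r,z)}{r}\,\et\Big).
\]
Then $B_r=-\partial_z\psi/r$ and $B_z=\partial_r\psi/r$, so that
\begin{equation}\label{torque}
r\et\cdot(\hat v\times B)=-\hat v\cdot\nabla\psi .
\end{equation}
It follows that the energy and the canonical angular momentum
\begin{equation}\label{HP}
H=\jb v+\phi,\qquad P=rv_\theta+\psi
\end{equation}
are constant along particle trajectories. Any $f$ that is locally a function of $(H,P)$ solves the Vlasov equation, and the Maxwell equations become a semilinear elliptic system for $(\phi,\psi)$. The equation for $\psi$ has the same principal part as the equation for a steady vortex ring (see \cite{FB}). A localized configuration of this kind with closed magnetic field lines is called a plasmoid.

In 1957, Bernstein, Greene and Kruskal \cite{BGK} found one-dimensional steady waves of the Vlasov--Poisson system. Lin and Zeng \cite{LZ} proved that, in the periodic one-dimensional setting, such waves accumulate at a homogeneous equilibrium in $W^{s,p}$ when $s<1+1/p$, and that they do not accumulate at a linearly stable one when $s>1+1/p$. In that setting the obstruction is removed by regularity, and Mouhot and Villani \cite{MV} proved nonlinear damping for analytic and certain Gevrey perturbations. In $\R^3$, nonlinear damping of localized perturbations of finite regularity was proved for screened interactions in \cite{BMM,HNR1}, and for the Coulomb interaction near the Poisson equilibrium in \cite{IPWW}. For the system \eqref{VM}, Han-Kwan, Nguyen and Rousset \cite{HNR2} established linear damping.

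Steady states with a magnetic field have been constructed in bounded domains \cite{Rein,BF,NS}, with dependence on one space variable \cite{GR}, and in cylindrical geometry \cite{Web,HZ}. In the whole space, the dilation identity rules out steady plasmas of finite total energy when there is no background and no external field (see \cite{GS}). With a homogeneous background, Ng and Bhattacharjee \cite{NB} found spherically symmetric electrostatic structures, and Ng \cite{Ng} found current-carrying structures in an imposed magnetic field that are localized in two directions. We do not know of an earlier existence theorem for a steady state that is localized in all three directions and held together by its own magnetic field alone. Nor do we know of a result deciding whether high regularity isolates $\mu$ among the localized steady states of \eqref{VM}.

We settle both questions. Such plasmoids exist, and no amount of regularity separates them from $\mu$. What separates them is spatial localization, and we determine exactly how much of it is needed. For a function $g(x,v)$ put
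\[
[g]_k(x)=\max_{|\alpha|+|\gamma|\le k}\ \sup_{v\in\R^3}\jb v^m|\partial_x^\alpha\partial_v^\gamma g(x,v)| .
\]
We call $J_0\in C_c^\infty(\Pi)$ a \emph{ring profile} if it is nonnegative, not identically zero, even in $z$, and nonincreasing in $z$ for $z>0$. Its magnetic field is
\[
B_0=\curl\Big(\frac1{4\pi|x|}*(J_0\et)\Big).
\]

We begin with existence.

\begin{theorem}\label{thm1}
Assume (H1). Let $J_0$ be a ring profile and let $\eta>0$. Then for every sufficiently small $\varepsilon>0$ there is an axisymmetric $C^\infty$ steady state $(f^\varepsilon,E^\varepsilon,B^\varepsilon)$ with compactly supported current such that, for all $x\in\R^3$ and $k\ge0$,
\begin{gather}
|B^\varepsilon(x)-\varepsilon B_0(\varepsilon x)|\le\eta\,\varepsilon\jb{\varepsilon x}^{-3},\label{estB}\\
[f^\varepsilon-\mu]_k(x)+|\nabla^kE^\varepsilon(x)|+|\nabla^k\curl B^\varepsilon(x)|\le C_k\,\varepsilon^2e^{-\varepsilon|x|}.\label{estf}
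\end{gather}
The constants $C_k$ do not depend on $\varepsilon$.
\end{theorem}

\begin{remarks}\label{rem1}
Take $\eta<\sup\jb x^3|B_0|$, so that $B^\varepsilon\not\equiv0$.
\begin{itemize}
\item[1)] By \eqref{estB}, \eqref{estf} and the Calder\'on--Zygmund inequality, for $1<p<\infty$ and $1<q\le\infty$,
\begin{gather*}
\|f^\varepsilon-\mu\|_{W^{k,p}(\R^6)}+\|E^\varepsilon\|_{W^{k,p}}+\|\nabla B^\varepsilon\|_{W^{k,p}}\le C\varepsilon^{2-3/p},\\
\|B^\varepsilon\|_{L^q}\le C\varepsilon^{1-3/q}.
\end{gather*}
Hence nonlinear Landau damping fails in this topology for every $k$, whenever $p>3/2$ and $q>3$. In particular $f^\varepsilon-\mu$, $E^\varepsilon$ and $\nabla B^\varepsilon$ tend to zero in every $H^k$, and the whole perturbation tends to zero uniformly with all its derivatives.
\item[2)] The magnetic energy is finite, but it is of order $\varepsilon^{-1}$. The theorem therefore does not decide whether damping holds for data of small total energy, or for data that are small in $L^1$-based norms.
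\item[3)] No force balance is required of $J_0$. The balance is supplied by an anisotropic pressure tensor.
\end{itemize}
\end{remarks}

The next theorem shows that the scaling in \eqref{estf} is critical. It assumes no symmetry, no ansatz for $f$, and no smallness of the fields. We write $L^{p,q}$ for the Lorentz spaces.

\begin{theorem}\label{thm2}
Assume (H1). There is $c_0>0$, depending only on $\mu$ and $m$, with the following property. If $(f,E,B)$ is a steady state and
\[
h(x):=\sup_{v\in\R^3}\jb v^m\big(|f-\mu|+|\nabla_v(f-\mu)|\big)
\]
satisfies $\|h\|_{L^{3/2,\infty}(\R^3)}\le c_0$, then the steady state is trivial.
\end{theorem}

Together, the two theorems give a threshold that does not depend on the number of derivatives.

\begin{corollary}\label{cor}
Assume (H1), and let $k\ge2$, $1\le p\le\infty$ and $\sigma\ge0$. There are nontrivial steady states of class $C^k$ with $\|\jb x^\sigma[f-\mu]_k\|_{L^p(\R^3)}$ arbitrarily small if and only if
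\[
\sigma+\frac3p<2 .
\]
\end{corollary}

Our last result concerns stability. For it we also assume
\begin{itemize}
\item[(H2)] $\mu'(s)<0$ for all $s\ge1/2$.
\end{itemize}
Write $E^\varepsilon=-\nabla\phi^\varepsilon$, with $\phi^\varepsilon\to0$ at infinity. A \emph{growing mode} is a nonzero distributional solution $e^{\lambda t}(g,\sE,\sB)$ of the linearization of \eqref{VM} at $(f^\varepsilon,E^\varepsilon,B^\varepsilon)$ such that
\[
\operatorname{Re}\lambda>0,\qquad
\iint\frac{|g|^2}{|\mu'(\jb v+\phi^\varepsilon)|}\,dxdv+\int\big(|\sE|^2+|\sB|^2\big)dx<\infty .
\]
It is \emph{axisymmetric} if $g(Rx,Rv)=g(x,v)$, $\sE(Rx)=R\sE(x)$ and $\sB(Rx)=R\sB(x)$ for all rotations $R$ about the $z$-axis.

\begin{theorem}\label{thm3}
Assume (H1) and (H2). Then the steady states in Theorem \ref{thm1} can be chosen so that they have no axisymmetric growing mode.
\end{theorem}

\begin{remark}
All six components of the perturbed field are allowed, and no parity in $z$ is imposed. We make no claim about nonlinear stability or about non-axisymmetric modes.
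\end{remark}

One can either prescribe the dependence of $f$ on $(H,P)$ and solve for the field, or prescribe the field and try to recover $f$. The second, inverse, approach goes back to \cite{BGK} and, for one-dimensional magnetic equilibria, to Channell \cite{Ch}. We solve the inverse problem approximately, by showing that slow trapped particles can produce a dense set of nonlinearities in the equation for $\psi$. Finitely many free coefficients then turn the exact problem into a contraction. The unknown is the current. We restrict it to a fixed rectangle and check afterwards that the restriction is inactive, as is done for the vorticity in \cite{Tur,CLZ}. Theorem \ref{thm2} follows from an estimate of Birman--Schwinger type. For Theorem \ref{thm3} we use the linearized energy and Casimir invariants, as in Guo \cite{Guo} and Lin and Strauss \cite{LS}. The additional observation is that, for wide rings, finitely many Casimir constraints remove all negative directions of the energy. Section 2 contains the details.

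\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

We first fix some notation. For $|s|\le1/2$ let
\[
\beta(s)=n_0-\int\mu(\jb v+s)\,dv .
\]
By (H1), $\beta$ is smooth and $\beta(0)=0$. An integration by parts gives
\begin{equation}\label{kappa}
\kappa^2:=\beta'(0)=-\int\mu'(\jb v)\,dv=4\pi\int_1^\infty\mu(s)\big(s\sqrt{s^2-1}\big)'ds>0 .
\end{equation}

Let $J$ be a bounded function supported in a fixed compact subset of $\Pi$, and let $A=(4\pi|\cdot|)^{-1}*(J\et)$. Then $A\in C^1(\R^3)$, $\dv A=0$ and $\curl\curl A=J\et$. Since $J\et$ has mean zero,
\begin{equation}\label{decay}
\jb y^2|A(y)|+\jb y^3|\nabla A(y)|\le C\|J\|_\infty,\qquad y\in\R^3 .
\end{equation}
Moreover $A=r^{-1}(\mathcal GJ)\et$, where
\begin{gather*}
\mathcal GJ(r,z)=\int_\Pi K(r,r',z-z')J(r',z')\,dr'dz',\\
K(r,r',t)=\frac{rr'}{2\pi}\int_0^\pi\frac{\cos\theta\,d\theta}{(r^2+r'^2-2rr'\cos\theta+t^2)^{1/2}} .
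\end{gather*}
Pairing $\theta$ with $\pi-\theta$ shows that $K$ is positive and strictly decreasing in $|t|$. The function $\psi=\mathcal GJ$ solves
\begin{equation}\label{GS}
-\dv(r^{-2}\nabla\psi)=J/r\qquad\text{for } r>0,
\end{equation}
where $\dv$ is the divergence in $\R^3$.

\subsection{Proof of Theorem \ref{thm1}}

We work in the variable $y=\varepsilon x$, and $(r,\theta,z)$ now denote the cylindrical coordinates of $y$. We look for
\[
f^\varepsilon(x,v)=f(\varepsilon x,v),\qquad E^\varepsilon(x)=-\varepsilon(\nabla\phi)(\varepsilon x),\qquad B^\varepsilon(x)=\varepsilon(\curl A)(\varepsilon x),
\]
with $A=r^{-1}\psi\,\et$. The steady system becomes
\begin{equation}\label{scaled}
\mathcal Lf=0,\qquad \varepsilon^2\curl\curl A=\int\hat vf\,dv,\qquad-\varepsilon^2\Delta\phi=\int f\,dv-n_0,
\end{equation}
where
\[
\mathcal L=\hat v\cdot\nabla_y+(-\nabla\phi+\hat v\times\curl A)\cdot\nabla_v .
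\]
The functions $H$ and $P$ in \eqref{HP} satisfy $\mathcal LH=\mathcal LP=0$.

We may assume that $J_0$ is independent of $z$ for small $|z|$. Indeed, replace $J_0(r,z)$ by $J_0(r,\omega(z))$, where $\omega\ge0$ is smooth, even, nondecreasing for $z>0$, zero near $0$, and uniformly close to $|z|$. This is again a ring profile. By \eqref{decay}, we can arrange that $B_0$ changes by at most $\frac\eta2\jb y^{-3}$.

\subsubsection{Reduced problem}

Let $\psi_0=\mathcal GJ_0$. It is smooth, positive in $\Pi$ and even in $z$. By \eqref{decay} it tends to zero at the axis and at infinity. Choose $a>0$ such that $\psi_0>3a$ on $\supp J_0$. Then choose a rectangle
\[
D=(r_1,r_2)\times(-\ell,\ell),\qquad r_1>0,
\]
containing the compact set $\{\psi_0\ge a\}$. Let $\Omega$ and $\Sigma$ be the solids of revolution generated by $D$ and by $\{\psi_0\ge a\}$, respectively. Let $X$ be the space of continuous functions on $\overline D$ that are even in $z$, with the supremum norm. Its elements are extended by zero when $\mathcal G$ is applied. By \eqref{decay}, $\mathcal G:X\to X\cap C^1(\overline D)$ is bounded. Finally, put
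\[
\mathcal N=\{N\in C^\infty((0,\infty)\times\R)\mid N(r,t)=0\ \text{for } t\le3a\}.
\]

\begin{lemma}\label{le1}
One has $\partial_z\psi_0<0$ for $z>0$. Polynomials in $(r,\psi_0)$ are dense in $X$. There is $N_0\in\mathcal N$ such that $J_0=N_0(r,\psi_0)$ in $\Pi$.
\end{lemma}

\begin{proof}
Since $\partial_zJ_0$ is odd in $z$, for $z>0$ we have
\[
\partial_z\psi_0(r,z)=\int_{\{z'>0\}}\big[K(r,r',z-z')-K(r,r',z+z')\big]\partial_zJ_0(r',z')\,dr'dz'<0 .
\]
Thus $(r,\psi_0)$ separates the points of $\overline D\cap\{z\ge0\}$, and the Stone--Weierstrass theorem gives the density.

The map $\Phi(r,z)=(r,\psi_0(r,z))$ is a diffeomorphism from $\Pi\cap\{z>0\}$ onto $\{(r,t)\mid0<t<\psi_0(r,0)\}$. Define $N_0=J_0\circ\Phi^{-1}$ on the latter set, $N_0(r,t)=J_0(r,0)$ for $t\ge\psi_0(r,0)$, and $N_0=0$ for $t\le0$. Since $J_0$ is independent of $z$ for small $|z|$, we have $N_0(r,t)=J_0(r,0)$ in a neighborhood of the curve $t=\psi_0(r,0)$. Also $N_0=0$ for $t\le3a$, by the choice of $a$. Hence $N_0\in\mathcal N$.
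\end{proof}

Set
\[
V=\partial_tN_0(r,\psi_0).
\]
This function is smooth, even in $z$ and supported in $D$. The current $J_0$ is a fixed point of the map $J\mapsto N_0(r,\mathcal GJ)$, whose derivative at $J_0$ is $V\mathcal G$. We now cancel most of this derivative by a correction of finite rank.

\begin{lemma}\label{le2}
There are $N_1,\dots,N_n\in\mathcal N$ and continuous affine functionals $c_1,\dots,c_n$ on $X$, vanishing at $J_0$, such that, with $c_0\equiv1$, the smooth map
\[
\mathcal T_0:X\to X,\qquad\mathcal T_0(J)=\sum_{i=0}^nc_i(J)N_i(r,\mathcal GJ),
\]
satisfies $\mathcal T_0(J_0)=J_0$ and $\|\mathcal T_0'(J_0)\|\le1/8$.
\end{lemma}

\begin{proof}
The functions $\mathcal G\xi$ with $\|\xi\|_X\le1$ are uniformly bounded and uniformly Lipschitz. Take a fine continuous partition of unity $\{\vartheta_i\}_{i=1}^n$ on $\overline D\cap\{z\ge0\}$, extend it evenly, and choose points $y_i\in\supp\vartheta_i$. Then the operator $\xi\mapsto\sum_i\mathcal G\xi(y_i)\vartheta_i$ is as close to $\mathcal G$ as we wish in the operator norm on $X$. By Lemma \ref{le1} we can replace the $\vartheta_i$ by polynomials $Q_i(r,\psi_0)$ in such a way that
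\[
\Big\|V\mathcal G\xi-\sum_{i=1}^n\mathcal G\xi(y_i)\,VQ_i(r,\psi_0)\Big\|_X\le\frac18\|\xi\|_X,\qquad \xi\in X.
\]
Put $N_i=Q_i\,\partial_tN_0$ and $c_i(J)=-\mathcal G(J-J_0)(y_i)$. The expression inside the norm on the left is then $\mathcal T_0'(J_0)\xi$.
\end{proof}

\subsubsection{Trapped particles}

Fix $\delta\in(0,1/4)$ such that $2\delta r_2\le a$ and $\mu\ge\mu(1)/2$ on $[1-\delta,1+\delta]$. Put $s_0=\jb{2\delta}-\jb\delta\in(0,\delta]$, and let
\[
\mathcal K=\{G\in C^\infty(\R^2)\mid G(e,p)=0\ \text{if } e\ge\jb\delta\ \text{or } p\le3a\}.
\]
The current and the density associated with $G\in\mathcal K$ are the smooth functions
\begin{align*}
j[G](r,t,s)&=\int\hat v_2\,G(\jb v+s,t+rv_2)\,dv,\\
\rho[G](r,t,s)&=\int G(\jb v+s,t+rv_2)\,dv .
\end{align*}
The following lemma says that the particles described by $G$ stay away from $\partial\Omega$.

\begin{lemma}\label{le3}
Let $G\in\mathcal K$, and suppose that $|\psi-\psi_0|\le a$ and $|\phi|\le s_0$ in $\Omega$. If $y\in\Omega$ and $G(H,P)\ne0$ at $(y,v)$, then $y\in\Sigma$, $|v|<2\delta$ and $|H-1|\le\delta$.
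\end{lemma}

\begin{proof}
We have $1-s_0\le H<\jb\delta$. This gives $|H-1|\le\delta$ and $\jb v<\jb\delta+s_0=\jb{2\delta}$. Since $P>3a$, it follows that $\psi>3a-2\delta r_2\ge2a$. Hence $\psi_0>a$.
\end{proof}

Next we show that these particles can produce almost any nonlinearity.

\begin{lemma}\label{le4}
Let $N\in\mathcal N$, $T>0$ and $\tau>0$. There is $G\in\mathcal K$ such that
\[
|j[G](r,t,0)-N(r,t)|+|\partial_tj[G](r,t,0)-\partial_tN(r,t)|\le\tau
\]
for $r_1\le r\le r_2$ and $|t|\le T$.
\end{lemma}

\begin{proof}
Approximate $N(r,t)/r$ by its Bernstein polynomials in the variable $r^2\in[r_1^2,r_2^2]$. This operation commutes with $\partial_t$, and the coefficients are smooth functions of $t$ that vanish for $t\le3a$. By linearity it therefore suffices to treat
\[
N(r,t)=r^{2k+1}\nu(t),\qquad\nu\in C^\infty(\R),\quad\nu=0\ \text{on } (-\infty,3a].
\]
Let $q$ be the function that vanishes on $(-\infty,3a]$ and satisfies $q^{(2k+1)}=\nu$. Choose $b\in C_c^\infty((1/2,1))$ with
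\[
\int_{\R^3}b(|v|)v_2^{2l+2}\,dv=
\begin{cases}0,&0\le l<k,\\(2k+1)!,&l=k.\end{cases}
\]
This is possible because these integrals are positive multiples of $\int b(s)s^{2l+4}ds$, and distinct powers are linearly independent. For $0<\lambda\le\delta$ define
\[
G(e,p)=\lambda^{-2k-5}\,e\,b\Big(\frac{\sqrt{e^2-1}}{\lambda}\Big)q(p)\quad\text{for } e>1,
\]
and $G(e,p)=0$ for $e\le1$. Then $G\in\mathcal K$, and a change of variables gives
\[
j[G](r,t,0)=\lambda^{-2k-1}\int v_2\,b(|v|)\,q(t+\lambda rv_2)\,dv .
\]
Expand $q$ about $t$ to order $2k+1$. The terms of even order vanish by parity, and those of odd order less than $2k+1$ vanish by the choice of $b$. Hence
\[
j[G](r,t,0)=r^{2k+1}\nu(t)+O(\lambda),
\]
uniformly on compact sets. The same computation with $q'$ in place of $q$ treats the derivative in $t$. It remains to take $\lambda$ small.
\end{proof}

The function $G$ may be large and may change sign. It will be fixed, up to finitely many bounded coefficients, before $\varepsilon$ is chosen. We seek a solution of \eqref{scaled} of the form
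\begin{equation}\label{ansatz}
f=\mu(H)+\varepsilon^2\one_\Omega(y)\,G(H,P).
\end{equation}
This function is even in $v_r$ and in $v_z$, and $\mu(H)$ carries no current. The field equations in \eqref{scaled} therefore hold if
\begin{equation}\label{system}
\begin{gathered}
\psi=\mathcal GJ,\qquad J=\one_\Omega\,j[G](r,\psi,\phi),\\
-\varepsilon^2\Delta\phi+\beta(\phi)=\varepsilon^2\one_\Omega\,\rho[G](r,\psi,\phi).
\end{gathered}
\end{equation}

\begin{lemma}\label{le5}
Let $\tau>0$. There are $M>0$ and a bounded subset $\mathcal K_\tau$ of a finite-dimensional subspace of $\mathcal K$ with the following property. For every sufficiently small $\varepsilon>0$, system \eqref{system} has a solution with $G\in\mathcal K_\tau$, $J\in X$, and $\phi$ continuous, axisymmetric and even in $z$, such that
\begin{gather}
\|J-J_0\|_X\le\tau,\qquad\|\psi-\psi_0\|_X\le a,\qquad|\phi(y)|\le M\varepsilon^2e^{-|y|},\label{close1}\\
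\|\partial_tj[G](r,\psi,\phi)-V\|_X\le\tau.\label{close2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\mathcal B\subset X$ be the closed ball with center $J_0$ and radius $d\le\tau$. By Lemma \ref{le2}, we can take $d$ so small that $\mathcal T_0$ is $\frac14$-Lipschitz on $\mathcal B$ and, for $J\in\mathcal B$,
\[
\|\mathcal GJ-\psi_0\|_X\le a,\qquad\Big\|\sum_{i=0}^nc_i(J)\partial_tN_i(r,\mathcal GJ)-V\Big\|_X\le\frac\tau3 .
\]
Apply Lemma \ref{le4} to $N_0,\dots,N_n$, with $T=\max\psi_0+a$, to obtain $G_0,\dots,G_n\in\mathcal K$. Put
\[
G_J=\sum_{i=0}^nc_i(J)G_i,\qquad\mathcal T(J,\phi)=j[G_J](r,\mathcal GJ,\phi),\qquad\mathcal K_\tau=\{G_J\mid J\in\mathcal B\}.
\]
We choose the approximations so accurate that, on $\mathcal B$, the map $\mathcal T(\cdot,0)-\mathcal T_0$ is bounded by $d/4$ and is $\frac18$-Lipschitz, and
\begin{equation}\label{close3}
\|\partial_tj[G_J](r,\mathcal GJ,0)-V\|_X\le\frac{2\tau}3 .
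\end{equation}
None of these choices involves $\varepsilon$.

Let $Z$ be the Banach space of continuous axisymmetric functions on $\R^3$, even in $z$, with finite norm $\|\phi\|_Z=\sup e^{|y|}|\phi(y)|$. The fundamental solution of $-\varepsilon^2\Delta+\kappa^2$ is
\[
Y_\varepsilon(y)=\frac{e^{-\kappa|y|/\varepsilon}}{4\pi\varepsilon^2|y|},
\]
and for $\varepsilon\le\kappa/2$ it satisfies $\int e^{|y|}Y_\varepsilon\,dy=(\kappa-\varepsilon)^{-2}\le4\kappa^{-2}$. Define
\[
\mathcal S(J,\phi)=Y_\varepsilon*\big(\varepsilon^2\one_\Omega\,\rho[G_J](r,\mathcal GJ,\phi)+\kappa^2\phi-\beta(\phi)\big)
\]
and
\[
M=1+4\kappa^{-2}\sup\big\{e^{|y|}|\rho[G_J](r,\mathcal GJ(y),s)|\ \big|\ y\in\Omega,\ J\in\mathcal B,\ |s|\le s_0\big\}.
\]
Consider $(\mathcal T,\mathcal S)$ on $\mathcal B\times\{\|\phi\|_Z\le M\varepsilon^2\}$, where $M\varepsilon^2\le s_0$. By \eqref{kappa}, $|\kappa^2s-\beta(s)|\le Cs^2$ and $|\kappa^2-\beta'(s)|\le C|s|$. Hence, with positive constants $C,C_1$ independent of $\varepsilon$,
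\begin{gather*}
\|\mathcal T(J,\phi)-J_0\|_X\le\tfrac d2+C\varepsilon^2,\qquad\|\mathcal S(J,\phi)\|_Z\le(M-1)\varepsilon^2+C\varepsilon^4,\\
\|\mathcal T(J,\phi)-\mathcal T(J',\phi')\|_X\le\big(\tfrac38+C\varepsilon^2\big)\|J-J'\|_X+C_1\|\phi-\phi'\|_Z,\\
\|\mathcal S(J,\phi)-\mathcal S(J',\phi')\|_Z\le C\varepsilon^2\big(\|J-J'\|_X+\|\phi-\phi'\|_Z\big).
\end{gather*}
For small $\varepsilon$, the map $(\mathcal T,\mathcal S)$ sends this set into itself and is a contraction for the norm $\|J\|_X+4C_1\|\phi\|_Z$. Its fixed point solves \eqref{system} with $G=G_J$ and satisfies \eqref{close1}. Finally, \eqref{close2} follows from \eqref{close3} because $\phi=O(\varepsilon^2)$.
\end{proof}

\subsubsection{Asymptotic behavior}

It remains to estimate derivatives. We do this in the original variable $x$, in which the equations are uniformly elliptic.

\begin{lemma}\label{le6}
For small $\varepsilon$, the solution in Lemma \ref{le5} and formula \eqref{ansatz} define a $C^\infty$ steady state with compactly supported current that satisfies \eqref{estf}.
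\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $\Sigma$. By Lemma \ref{le3}, we may replace $\one_\Omega$ by $\zeta$ in \eqref{ansatz} and \eqref{system}. Thus $A^\varepsilon(x)=A(\varepsilon x)$ and $\phi^\varepsilon(x)=\phi(\varepsilon x)$ satisfy
\begin{equation}\label{unit}
-\Delta A^\varepsilon=\varepsilon^2S_1(\varepsilon x,A^\varepsilon,\phi^\varepsilon),\qquad
-\Delta\phi^\varepsilon+\beta(\phi^\varepsilon)=\varepsilon^2S_2(\varepsilon x,A^\varepsilon,\phi^\varepsilon),
\end{equation}
where
\[
S_1(y,A,s)=\zeta(y)\,j[G](r,rA\cdot\et,s)\,\et,\qquad S_2(y,A,s)=\zeta(y)\,\rho[G](r,rA\cdot\et,s).
\]
Since $G\in\mathcal K_\tau$, all derivatives of $S_1$ and $S_2$ are bounded on bounded sets, uniformly in $\varepsilon$. The functions $A^\varepsilon$ and $\phi^\varepsilon$ are uniformly bounded. Interior $W^{2,p}$ and Schauder estimates on unit balls now show, by induction on $k$, that they are bounded in $C^k(\R^3)$ for every $k$, uniformly in $\varepsilon$.

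The right-hand sides of \eqref{unit} are therefore $O(\varepsilon^2)$ in every $C^k$, and they are supported where $\varepsilon x\in\Omega$. This proves \eqref{estf} for $\curl B^\varepsilon=-\Delta A^\varepsilon$.

Next write $\beta(\phi^\varepsilon)=b^\varepsilon\phi^\varepsilon$, where $b^\varepsilon=\int_0^1\beta'(s\phi^\varepsilon)ds$ is uniformly bounded in every $C^k$. Interior estimates for $-\Delta+b^\varepsilon$, together with the last bound in \eqref{close1}, give
\[
|\nabla^k\phi^\varepsilon(x)|\le C_k\varepsilon^2e^{-\varepsilon|x|},\qquad k\ge0 .
\]
The rest of \eqref{estf} follows from (H1), Lemma \ref{le3} and the formula
\[
f^\varepsilon-\mu=\phi^\varepsilon\int_0^1\mu'(\jb v+s\phi^\varepsilon)\,ds+\varepsilon^2\zeta(\varepsilon x)G(H,P).
\]

On each of the open sets $\Omega\times\R^3$ and $(\R^3\setminus\Sigma)\times\R^3$, which cover phase space, $f$ is a smooth function of $(H,P)$. Hence $\mathcal Lf=0$. Where the second term in \eqref{ansatz} is nonzero, Lemma \ref{le3} gives $\mu(H)\ge\mu(1)/2$, while that term is $O(\varepsilon^2)$. So $f\ge0$ for small $\varepsilon$. The fields belong to $L^2\cap L^\infty$ by \eqref{estf} and \eqref{decay}.
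\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Use Lemmas \ref{le5} and \ref{le6}. By \eqref{decay} applied to $J-J_0$, we have $|\curl A-B_0|\le C\tau\jb y^{-3}$, with $C$ depending only on $D$. Thus \eqref{estB} holds for every choice of $\tau$ with $C\tau\le\eta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

In this subsection we use the variable $x$. We need the following inequalities in $\R^3$, due to O'Neil \cite{ON}:
\begin{equation}\label{oneil}
\|hF\|_{L^{6/5,6}}\le C\|h\|_{L^{3/2,\infty}}\|F\|_{L^6},\qquad
\big\||x|^{-2}*F\big\|_{L^{q,6}}\le C\|F\|_{L^{p,6}},
\end{equation}
where $1<p<3$ and $1/q=1/p-1/3$. Recall that $L^{6,6}=L^6$.

Let $(f,E,B)$ be a steady state with $h\in L^{3/2,\infty}$. Since $E\in L^2$ is curl-free, $E=-\nabla\phi$ with $\phi\in L^6$. As $\phi$ is also Lipschitz, it tends to zero at infinity. Put
\[
g=f-\mu,\qquad u=g-\phi\,\mu'(\jb v),\qquad F=|E|+|B|\in L^6 .
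\]

\begin{lemma}\label{le7}
There is $C$, depending only on $m$, such that
\[
\int|u(x,v)|\,dv\le C\int\frac{h(x')F(x')}{|x-x'|^2}\,dx',\qquad x\in\R^3 .
\]
\end{lemma}

\begin{proof}
Since $\nabla_v\mu(\jb v)=\mu'(\jb v)\hat v$, the Vlasov equation reads
\[
\hat v\cdot\nabla_xu=-(E+\hat v\times B)\cdot\nabla_vg .
\]
The right-hand side is bounded by $\jb v^{-m}hF$. Fix $x$. Every set $\{h>s\}$ with $s>0$ has finite measure, so $\liminf_{t\to\infty}h(x-t\omega)=0$ for almost every $\omega\in S^2$. For such $\omega$ and for $v=|v|\omega\ne0$, it follows that $u(x-t\omega,v)\to0$ along a sequence $t\to\infty$. Integration along the ray gives
\[
|u(x,v)|\le\frac{\jb v^{1-m}}{|v|}\int_0^\infty(hF)(x-t\omega)\,dt .
\]
Now integrate in $v$, using polar coordinates. The radial integral $\int_0^\infty\jb s^{1-m}s\,ds$ is finite because $m>3$, and the integral over $(t,\omega)$ is the one in the statement.
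\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $W=\int|u|\,dv$. By Lemma \ref{le7} and \eqref{oneil},
\[
\|W\|_{L^{2,6}}\le C\|h\|_{L^{3/2,\infty}}\|F\|_{L^6}.
\]
Radial functions of $v$ carry no current. In view of \eqref{kappa}, the Maxwell equations therefore give
\[
(-\Delta+\kappa^2)\phi=\int u\,dv,\qquad-\Delta B=\curl\int\hat vu\,dv .
\]
Neither $-\Delta+\kappa^2$ nor $-\Delta$ has a kernel in $L^6$, and the gradients of their fundamental solutions are bounded by $C|x|^{-2}$. Hence $F\le C|x|^{-2}*W$. A further application of \eqref{oneil} yields
\[
\|F\|_{L^6}\le C\|W\|_{L^{2,6}}\le C_*\|h\|_{L^{3/2,\infty}}\|F\|_{L^6}.
\]
If $C_*\|h\|_{L^{3/2,\infty}}\le1/2$, then $F=0$. It follows that $\phi=0$, and Lemma \ref{le7} gives $g=u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{estf},
\[
\|\jb x^\sigma[f^\varepsilon-\mu]_k\|_{L^p}\le C\varepsilon^{2-\sigma-3/p}.
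\]
These states are nontrivial for $\eta$ as in Remarks \ref{rem1}, which settles the case $\sigma+3/p<2$.

Suppose that $\sigma+3/p\ge2$. By Theorem \ref{thm2}, it suffices to prove that
\[
\|h\|_{L^{3/2,\infty}}\le C\|\jb x^\sigma[g]_k\|_{L^p}.
\]
For $p=3/2$ this is immediate. For $p>3/2$ it follows from H\"older's inequality in weak Lebesgue spaces, because $\jb x^{-\sigma}\in L^{s,\infty}$ when $3/s=2-3/p$. For $1\le p<3/2$, restrict the supremum defining $h$ to finitely many momenta. The resulting function $\tilde h$ is locally Lipschitz, and $\tilde h+|\nabla\tilde h|\le C[g]_2$ almost everywhere. The embedding $W^{1,p}(\R^3)\subset L^{3/2}(\R^3)$ gives $\|\tilde h\|_{L^{3/2}}\le C\|[g]_2\|_{L^p}$. We conclude by monotone convergence, letting the finite sets increase to a dense set.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

We return to the variable $y$ and the notation of Subsection 2.1. We show that the states obtained from Lemma \ref{le5} have no axisymmetric growing mode, provided that first $\tau$ and then $\varepsilon$ are small. Functions may now be complex valued. Spatial integrals are over $\R^3$ unless indicated otherwise.

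\subsubsection{Magnetic energy}

Let $\mathcal H$ be the Hilbert space of axisymmetric functions $\chi$ such that $r^{-1}\chi\,\et\in\dot H^1(\R^3)$, with the norm
\[
\|\chi\|_{\mathcal H}^2=\int\frac{|\nabla\chi|^2}{r^2}\,dy=\int\Big|\curl\Big(\frac\chi r\et\Big)\Big|^2dy=\int\Big|\nabla\Big(\frac\chi r\et\Big)\Big|^2dy .
\]
The last integral controls $\int|\chi|^2r^{-4}dy$, so the usual cutoff argument shows that $C_c^\infty(\Pi)$ is dense in $\mathcal H$. The restriction map $\mathcal H\to L^2(\Omega)$ is compact. Put
\[
\chi_0=\partial_z\psi_0\in\mathcal H,\qquad\mathcal Q_0(\chi)=\|\chi\|_{\mathcal H}^2-\int\frac{V|\chi|^2}r\,dy .
\]
Let $M_1,M_2,\ldots\in\mathcal N$ be an enumeration of the functions $r^kt^l\partial_tN_0(r,t)$, where $k,l\ge0$ are integers.

\begin{lemma}\label{le8}
There is an integer $L\ge1$ such that every $\chi\in\mathcal H$ orthogonal to $\chi_0$ satisfies
\[
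\mathcal Q_0(\chi)+L\sum_{i=1}^L\Big|\int M_i(r,\psi_0)\frac\chi r\,dy\Big|^2\ge\frac1L\|\chi\|_{\mathcal H}^2 .
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{GS} for $\psi_0$ with respect to $z$ gives
\[
-\dv(r^{-2}\nabla\chi_0)=V\chi_0/r .
\]
Moreover, $\chi_0<0$ for $z>0$. If $\chi\in C_c^\infty(\Pi)$ is odd in $z$ and vanishes near $z=0$, an integration by parts gives
\[
\mathcal Q_0(\chi)=2\int_{\{z>0\}}\frac{\chi_0^2}{r^2}\Big|\nabla\frac\chi{\chi_0}\Big|^2dy .
\]
Such functions are dense among the odd elements of $\mathcal H$. By Fatou's lemma, the same formula holds with $\ge$ for every odd $\chi\in\mathcal H$. Thus $\mathcal Q_0$ is nonnegative on odd functions, and among them it vanishes only on multiples of $\chi_0$.

Suppose that the lemma is false. Then for each $L$ there is $\chi_L\perp\chi_0$ with $\|\chi_L\|_{\mathcal H}=1$ for which the left-hand side is less than $1/L$. Along a subsequence, $\chi_L\to\chi$ weakly in $\mathcal H$ and strongly in $L^2(\Omega)$. Since $\mathcal Q_0(\chi_L)<1/L$,
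\[
\int\frac{V|\chi|^2}r\,dy\ge1\ge\|\chi\|_{\mathcal H}^2 .
\]
So $\chi\ne0$ and $\mathcal Q_0(\chi)\le0$. Since $\mathcal Q_0(\chi_L)$ is bounded below, we also have $\int M_i(r,\psi_0)\chi\,r^{-1}dy=0$ for every $i$.

Split $\chi=\chi_e+\chi_o$ into its even and odd parts in $z$. The last identities say that $V\chi_e/r$ is orthogonal to all polynomials in $(r,\psi_0)$. By Lemma \ref{le1}, $V\chi_e=0$. Therefore
\[
0\ge\mathcal Q_0(\chi)=\|\chi_e\|_{\mathcal H}^2+\mathcal Q_0(\chi_o).
\]
This forces $\chi$ to be a multiple of $\chi_0$. As $\chi\perp\chi_0$, we get $\chi=0$, a contradiction.
\end{proof}

For a solution given by Lemma \ref{le5}, put
\[
V^\varepsilon=\one_\Omega\,\partial_tj[G](r,\psi,\phi).
\]
The inequality in Lemma \ref{le8} persists, with half the constant on the right, under uniformly small changes of $V$ and of the $M_i(r,\psi_0)$ in $\Omega$. By Lemma \ref{le4}, \eqref{close1} and \eqref{close2}, we can therefore fix $\tilde G_1,\dots,\tilde G_L\in\mathcal K$ and then $\tau_0>0$ with the following property. If $\tau\le\tau_0$ and $\varepsilon$ is small, then every $\chi\in\mathcal H$ orthogonal to $\chi_0$ satisfies
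\begin{equation}\label{coercive}
\|\chi\|_{\mathcal H}^2-\int\frac{V^\varepsilon|\chi|^2}r\,dy+L\sum_{i=1}^L\Big|\int_\Omega j[\tilde G_i](r,\psi,\phi)\frac\chi r\,dy\Big|^2\ge\frac1{2L}\|\chi\|_{\mathcal H}^2 .
\end{equation}
We fix such a $\tau$, also small enough for \eqref{estB}.

\subsubsection{Linearized problem}

Define
\[
w=-\mu'(H)-\varepsilon^2\one_\Omega\,\partial_eG(H,P),\qquad\gamma=\varepsilon^2\one_\Omega\,\partial_pG(H,P).
\]
By Lemma \ref{le3} these functions are smooth, $\gamma$ has compact support, and $\mathcal Lw=\mathcal L\gamma=0$. By (H2), for small $\varepsilon$ we have $\frac12|\mu'(H)|\le w\le2|\mu'(H)|$. In particular $\int w\,dv\le C$. Moreover,
\begin{equation}\label{gradv}
\nabla_vf=-w\hat v+\gamma\,r\et,\qquad\int\hat v\gamma\,dv=\varepsilon^2V^\varepsilon\et .
\end{equation}
Write $\|u\|_w^2=\iint|u|^2w^{-1}dydv$, and let $L^2_w$ be the corresponding space.

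The flow of $\mathcal L$ is smooth and complete, and it preserves $w^{-1}dydv$. It thus defines a unitary group on $L^2_w$ that leaves $C_c^\infty$ invariant. A dense invariant subspace of the domain is a core for the generator \cite[Theorem VIII.11]{RS}. Consequently $\mathcal L$ is skew-adjoint on the domain $\{u\in L^2_w\mid\mathcal Lu\in L^2_w\}$, where $\mathcal Lu$ is taken in distributions.

Rescale time in the same way as space, and rescale the perturbed fields like the steady ones. An axisymmetric growing mode then satisfies
\begin{equation}\label{lin}
\begin{gathered}
(\lambda+\mathcal L)g=-(\sE+\hat v\times\sB)\cdot\nabla_vf,\\
\lambda\sE-\curl\sB=-\varepsilon^{-2}\int\hat vg\,dv,\qquad\lambda\sB+\curl\sE=0,
\end{gathered}
\end{equation}
with $\operatorname{Re}\lambda>0$. Put $\chi=-r\sE_\theta/\lambda$. On axisymmetric fields, the curl exchanges the azimuthal and meridional parts. The last equation in \eqref{lin} therefore gives
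\begin{equation}\label{chi}
r\sE_\theta=-\lambda\chi,\qquad\sB=\curl\Big(\frac\chi r\et\Big)+\sB_\theta\et .
\end{equation}
The field $r^{-1}\chi\et$ is divergence-free and lies in $L^2$ together with its curl. Hence $\chi\in\mathcal H$ and $\|\sB\|_2^2=\|\chi\|_{\mathcal H}^2+\|\sB_\theta\|_2^2$.

By \eqref{torque} and \eqref{chi}, $r\et\cdot(\sE+\hat v\times\sB)=-(\lambda+\mathcal L)\chi$. Using \eqref{gradv}, we find that $u=g-\gamma\chi\in L^2_w$ satisfies
\begin{equation}\label{linu}
\begin{gathered}
(\lambda+\mathcal L)u=w\,\hat v\cdot\sE,\\
\lambda\sE-\curl\sB=-\varepsilon^{-2}\int\hat vu\,dv-V^\varepsilon\chi\,\et,\qquad\lambda\sB+\curl\sE=0 .
\end{gathered}
\end{equation}
In particular $\mathcal Lu\in L^2_w$ and $\curl\sE,\curl\sB\in L^2$. We represent the mode by $U=(u,\sE,\sB,\chi)$.

Differentiating the steady state with respect to $z$ gives a nonzero solution of \eqref{lin} with $\lambda=0$. Since $\partial_zf=-w\,\partial_z\phi+\gamma\,\partial_z\psi$, this translation mode is represented by
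\[
U_0=(-w\,\partial_z\phi,\ -\nabla\partial_z\phi,\ \curl\partial_zA,\ \partial_z\psi).
\]
It satisfies \eqref{chi} and \eqref{linu} with $\lambda=0$, and it has the same integrability properties. Consider the Hermitian form
\[
\mathcal Q(U,U')=\frac1{\varepsilon^2}\iint\frac{u\overline{u'}}w\,dydv+\int\Big(\sE\cdot\overline{\sE'}+\sB\cdot\overline{\sB'}-\frac{V^\varepsilon\chi\overline{\chi'}}r\Big)dy .
\]

\begin{lemma}\label{le9}
Let $U_1$ represent an axisymmetric growing mode. Then every linear combination $U=(u,\sE,\sB,\chi)$ of $U_0$ and $U_1$ satisfies $\mathcal Q(U,U)=0$ and
\begin{equation}\label{casimir}
\Big|\int_\Omega j[\tilde G_i](r,\psi,\phi)\frac\chi r\,dy\Big|\le C\|u\|_w,\qquad1\le i\le L,
\end{equation}
where $C$ is independent of $\varepsilon$ and $U$.
\end{lemma}

\begin{proof}
Let $U,U'\in\{U_0,U_1\}$ have exponents $\lambda,\lambda'$, and put
\[
I=\iint\big(\overline{u'}\,\hat v\cdot\sE+u\,\hat v\cdot\overline{\sE'}\big)\,dydv .
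\]
Since $\mathcal L$ is skew-adjoint and $\curl$ is symmetric, \eqref{linu} gives
\begin{align*}
(\lambda+\overline{\lambda'})\iint\frac{u\overline{u'}}w\,dydv&=I,\\
(\lambda+\overline{\lambda'})\int\big(\sE\cdot\overline{\sE'}+\sB\cdot\overline{\sB'}\big)dy&=-\frac I{\varepsilon^2}-\int V^\varepsilon\big(\chi\overline{\sE'_\theta}+\overline{\chi'}\sE_\theta\big)dy .
\end{align*}
Together with \eqref{chi}, these identities yield $(\lambda+\overline{\lambda'})\mathcal Q(U,U')=0$. Hence $\mathcal Q(U_1,U_1)=\mathcal Q(U_1,U_0)=0$.

To compute $\mathcal Q(U_0,U_0)$, write $\phi_z=\partial_z\phi$ and $\psi_z=\partial_z\psi$. Differentiate the Poisson equation in \eqref{scaled} and equation \eqref{GS} with respect to $z$, and test them with $\phi_z$ and $\psi_z$, respectively. This gives
\begin{align*}
\|\nabla\phi_z\|_2^2+\frac1{\varepsilon^2}\iint w\phi_z^2\,dydv&=\frac1{\varepsilon^2}\iint\phi_z\psi_z\,\gamma\,dydv,\\
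\|\psi_z\|_{\mathcal H}^2-\int\frac{V^\varepsilon\psi_z^2}r\,dy&=-\frac1{\varepsilon^2}\iint\phi_z\psi_z\,\frac{w\hat v_\theta}r\,dydv .
\end{align*}
Adding and using \eqref{gradv}, we obtain
\[
\mathcal Q(U_0,U_0)=\frac1{\varepsilon^2}\int\frac{\phi_z\psi_z}r\Big(\int\et\cdot\nabla_vf\,dv\Big)dy=0 .
\]
Thus $\mathcal Q$ vanishes on the span of $U_0$ and $U_1$.

Let $\Gamma_i=\one_\Omega\tilde G_i(H,P)$. By Lemma \ref{le3}, $\Gamma_i/w$ is smooth, compactly supported and annihilated by $\mathcal L$. Test the first equation in \eqref{linu} for $U_1$ with this function, use \eqref{chi}, and divide by $\lambda$. The result is
\[
\iint\frac{u\,\Gamma_i}w\,dydv=-\int_\Omega j[\tilde G_i](r,\psi,\phi)\frac\chi r\,dy .
\]
For $U_0$ both sides vanish, because the integrands are odd in $z$. The identity therefore holds on the whole span. By Lemma \ref{le3} and (H2), $\|\Gamma_i\|_w$ is bounded uniformly in $\varepsilon$. The Cauchy--Schwarz inequality now gives \eqref{casimir}.
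\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that there is an axisymmetric growing mode, represented by $U_1$. The modes $U_0$ and $U_1$ have different exponents, so they are linearly independent. Hence some nonzero combination $U=(u,\sE,\sB,\chi)$ of them has $\chi\perp\chi_0$ in $\mathcal H$. Lemma \ref{le9} and \eqref{coercive} give
\[
0=\mathcal Q(U,U)\ge(\varepsilon^{-2}-C)\|u\|_w^2+\|\sE\|_2^2+\|\sB_\theta\|_2^2+\frac1{2L}\|\chi\|_{\mathcal H}^2,
\]
with $C$ independent of $\varepsilon$. For small $\varepsilon$ this forces $U=0$, a contradiction.
\end{proof}

\end{document}
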